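# A Short Proof of Equilibrium Selection in Inertial Coordination Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh, Li and Uzui (2025) show that in inertial coordination games, limit play is risk dominant when posterior precisions grow sub-quadratically and depends on history when they grow super-quadratically. We derive both statements from one identity: the distance between the equilibrium threshold and the risk-dominant threshold equals its initial value divided by an infinite product. The same argument settles every learning speed that their theorem leaves open. Unless initial play is exactly balanced, the risk-dominant action is selected if and only if the posterior standard deviations have an infinite sum.

## 1 Introduction

A depositor deciding whether to run cares about how many others have already withdrawn. She cannot see that number, so she infers it from what she has learned about the bank. The earlier depositors reasoned in the same way, and an initial panic can therefore be handed down from one date to the next. How much of it survives in the long run?

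Koh, Li and Uzui (2025), henceforth KLU, introduced *inertial coordination games* to study this question. Their main theorem says that the answer depends on how quickly agents learn. Let $\eta_t$ be the posterior standard deviation of the fundamental at time $t$. If the precision $\eta_t^{-2}$ is $O(t^{2-\epsilon})$, the initial shock is forgotten and play becomes risk dominant. If it is $\Omega(t^{2+\epsilon})$, the other action prevails on an interval of fundamentals.

We give a short proof of this theorem. The indifference condition says that, in each period, the gap between the equilibrium threshold and the risk-dominant threshold is divided by one plus a number of order $\eta_{t-1}$. The gap therefore closes exactly when $\prod_t(1+\eta_t)$ diverges, that is, when $\sum_t\eta_t=\infty$. Both halves of the theorem then follow from the convergence test for $\sum_t t^{-p}$.

The resulting statement (Theorem 1) is stronger than the original. It covers all learning speeds, including quadratic and irregular ones, and allows initial play to be $0$ or $1$. It also records a necessary exception: the fast-learning conclusion fails when initial play is exactly $1/2$ (Example 1).

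**Related literature.** The only earlier proof we know is KLU's, which treats the two regimes separately and rests on their Lemmas 1–5 and 8. For slow learning, they show that the thresholds and their increments are monotone and then bound the increments by averaging. For fast learning, they change variables, establish comparative statics for an implicitly defined update map, and construct a comparison path with tuned constants. They then restart the system at a late date and give up part of the exponent to absorb a constant. Our product identity replaces all of these steps.

We retain two elementary ingredients from KLU and prove both here: the threshold recursion (their Lemma 1) and the passage from the limit threshold to limit play (their Lemma 3(iv)). Their comparison path also uses a summable sequence, together with the bound on the normal density that appears in our Corollary 2. The Gaussian calculation behind the recursion is standard in global games (Carlsson and van Damme, 1993; Morris and Shin, 2003).

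The analytic tool is classical. That $\prod(1+a_t)$ and $\sum a_t$ converge together for $a_t\ge0$ is a textbook fact (Knopp, 1951). The recursion is also a scalar proximal point iteration (Rockafellar, 1976). Step sizes with a divergent sum are a familiar condition for convergence in that literature (Brézis and Lions, 1978) and in stochastic approximation (Robbins and Monro, 1951). Our contribution is to put KLU's dynamics in product form. The proof invokes no result from these papers.

## 2 Model

The model and notation are KLU's.

**Payoffs.** At each date $t=1,2,\ldots$, every agent $i\in[0,1]$ takes either a risky or a safe action. The share taking the risky action is $\lambda_t$. The safe action pays $c$, and the risky action pays $\theta+\lambda_{t-1}$, where $\theta\in\mathbb R$ is a fixed, unknown fundamental. Initial play $\lambda_0\in[0,1]$ is commonly known. Later play and realized payoffs are not observed.

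**Timing and Information.** The prior on $\theta$ is uniform on $\mathbb R$. Before acting at date $t$, agent $i$ privately sees $x_{it}\sim N(\theta,\sigma_t^2)$. Given $\theta$, signals are independent across agents and dates. We take $\sigma_1\in(0,\infty)$ and $\sigma_t\in(0,\infty]$ for $t\ge2$. Her posterior is $N(\mu_{it},\eta_t^2)$, where

$$
\eta_t^{-2}=\sum_{s\le t}\sigma_s^{-2},\qquad \mu_{it}=\eta_t^2\sum_{s\le t}\sigma_s^{-2}x_{is}.
$$

Thus $\eta_t$ is positive and nonincreasing, and $\mu_{it}\sim N(\theta,\eta_t^2)$ given $\theta$. Under the usual law-of-large-numbers convention for a continuum, this is also the distribution of posterior means in the population.

No single agent affects aggregate play, so each maximizes her current expected payoff. Indifferent agents, who will have measure zero, take the risky action.

**Limits and Learning.** As in KLU, the fundamental is eventually learned.

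**Assumption 1 (Limit learning).** $\eta_t\to0$.

Limit play is $\lambda_\infty(\theta):=\lim_t\lambda_t(\theta)$. The risk-dominant and non-risk-dominant actions are

$$
RD(\theta):=\mathbf 1\{\theta\ge c-\tfrac12\},\qquad NRD(\theta):=1-RD(\theta).
$$

We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

## 3 Equilibrium law of motion

Current payoffs involve only earlier play, so equilibrium is determined one date at a time. The formulas in this section are derived in Lemma 1 of Appendix A.

**Dynamics of threshold beliefs.** Agent $i$ takes the risky action at date $t$ exactly when $\mu_{it}$ is at least a threshold $\mu_t^*$. Define

$$
d_t:=c-\tfrac12-\mu_t^*\quad(t\ge1),\qquad A_t:=\sqrt{\eta_{t-1}^2+\eta_t^2}\quad(t\ge2).
$$

The *gap* $d_t$ is the signed distance from the equilibrium threshold to the risk-dominant one. It starts at $d_1=\lambda_0-\frac12$. For $t\ge2$, it satisfies $|d_t|<\frac12$ and

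$$
d_{t-1}=d_t+A_t\,\Phi^{-1}\!\left(\tfrac12+d_t\right). \tag{1}
$$

**Dynamics of aggregate play.** The share of posterior means above the threshold is

$$
\lambda_t(\theta)=\Phi\!\left(\frac{\theta-\mu_t^*}{\eta_t}\right). \tag{2}
$$

**Example 1 (Balanced initial play).** Let $\lambda_0=\frac12$, so that $d_1=0$. The right side of (1) has the sign of $d_t$, so $d_t=0$ for every $t$. By (2) and Assumption 1, limit play is risk dominant at every $\theta\ne c-\frac12$, however fast agents learn. ◇

KLU state their fast-learning result for all $\lambda_0\in(0,1)$, and their proof treats $\lambda_0>\frac12$ and, by symmetry, $\lambda_0<\frac12$. Example 1 shows that the remaining value must be excluded.

## 4 Characterization of limit play

We write $f(t)=O(g(t))$ if $f(t)\le Cg(t)$ for some $C>0$ and all large $t$, and $f(t)=\Omega(g(t))$ if $f(t)\ge Cg(t)$ for some $C>0$ and all large $t$. Let

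$$
S:=\sum_{t=1}^\infty\eta_t\in(0,\infty].
$$

**Theorem 1.** Let Assumption 1 hold and let $\lambda_0\in[0,1]$.

**(i)** Suppose that $S=\infty$, as is the case if $\eta_t^{-2}=O(t^{2-\epsilon})$ for some $\epsilon>0$. Then $\lambda_\infty(\theta)=RD(\theta)$ for every $\theta\neq c-\frac12$.

**(ii)** Suppose that $S<\infty$, as is the case if $\eta_t^{-2}=\Omega(t^{2+\epsilon})$ for some $\epsilon>0$. If $\lambda_0\ne\frac12$, then $\lambda_\infty(\theta)=NRD(\theta)$ on a nonempty open interval of fundamentals.

The two growth conditions give KLU's Theorem 1. The conditions on $S$ are exhaustive, so for $\lambda_0\neq\frac12$, limit play is risk dominant almost everywhere if and only if $S=\infty$.

**Intuition for Theorem 1.** An agent who is indifferent at date $t$ expects last period's risky share to be $\frac12+d_t$. To hold that expectation, she must be $\Phi^{-1}(\frac12+d_t)$ standard deviations above last period's threshold. Here a standard deviation is $A_t$, which measures her uncertainty about what another agent believed last period. The threshold thus moves by an amount of order $A_td_t$, and the *fraction* of the gap removed is of order $A_t$. The shock disappears when these fractions have an infinite sum. The exponent two arises because quadratic precision makes $\sum_t\eta_t$ the harmonic series.

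**Corollary 1 (Learning processes).** Let $\lambda_0\ne\frac12$.

**(i)** With identically distributed signals, $\eta_t^{-2}=t/\sigma^2$, limit play is risk dominant almost everywhere.

**(ii)** When precision doubles every period, $\eta_t^{-2}=2^{t-1}/\sigma^2$, limit play is non-risk dominant on an interval.

**(iii)** If $\eta_t^{-2}$ is both $O(t^2(\log t)^a)$ and $\Omega(t^2(\log t)^a)$, limit play is risk dominant almost everywhere if and only if $a\le2$.

Parts (i) and (ii) are KLU's examples. Part (iii) lies between their two regimes. It shows that quadratic growth, and even slightly faster growth, still selects the risk-dominant action.

The proof also measures how much history matters.

**Corollary 2 (Extent of history dependence).** Let $\lambda_0\in(0,1)$ and $S<\infty$. The set of fundamentals at which limit play is non-risk dominant has Lebesgue measure $W$, where

$$
\left|\lambda_0-\tfrac12\right|\exp\!\left(-\frac{\sqrt2\,S}{\varphi(\Phi^{-1}(\lambda_0))}\right)\;\le\; W\;\le\;\frac{\left|\lambda_0-\frac12\right|}{1+\sqrt{2\pi}\,S}.
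$$

## 5 Concluding Remarks

A single number, the cumulative posterior standard deviation $S$, decides whether an initial shock has a permanent effect. It also bounds the size of that effect. As $S\to0$ the initial gap survives in full, and as $S\to\infty$ it vanishes. Once the law of motion is in hand, the only property of the normal distribution needed for the dichotomy is that its quantile function is continuous, strictly increasing, and crosses zero at $\frac12$ with a finite positive slope.

## Appendix A: Omitted proofs

Section A.1 derives the law of motion, and Section A.2 proves Theorem 1. Section A.3 proves the corollaries, which the theorem does not use.

### A.1 System Dynamics

**Lemma 1.** At each date $t$, agent $i$ takes the risky action if and only if $\mu_{it}\ge\mu_t^*$, and (2) holds. Moreover $d_1=\lambda_0-\frac12$, and for $t\ge2$ we have $|d_t|<\frac12$ and (1).

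*Proof.* A threshold rule at date $t$ gives (2), since posterior means are distributed as $N(\theta,\eta_t^2)$. At date 1 the risky action is worth $\mu_{i1}+\lambda_0$, so $\mu_1^*=c-\lambda_0$.

Suppose agents use the threshold $\mu_{t-1}^*$ at date $t-1$, and let $Z,Z'$ be independent standard normals. At date $t$, an agent with posterior mean $\mu$ regards $\theta$ as $\mu+\eta_tZ$. By (2), her expectation of $\lambda_{t-1}$ is

$$
\mathbb P\left(\eta_{t-1}Z'\le\mu+\eta_tZ-\mu_{t-1}^*\right)=\Phi\!\left(\frac{\mu-\mu_{t-1}^*}{A_t}\right).
$$

Her expected risky payoff is $\mu$ plus this quantity. As a function of $\mu$, it is continuous, strictly increasing and onto $\mathbb R$. It therefore crosses $c$ at a unique point $\mu_t^*$, which is the date-$t$ threshold. Indifference at $\mu_t^*$ reads

$$
\tfrac12+d_t=\Phi\!\left(\frac{d_{t-1}-d_t}{A_t}\right).
$$

Hence $|d_t|<\frac12$, and applying $\Phi^{-1}$ gives (1). ∎

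### A.2 Theorem 1

*Proof.* For $|x|<\frac12$, let $k(x):=\Phi^{-1}(\frac12+x)/x$, with $k(0):=(\Phi^{-1})'(\frac12)=\sqrt{2\pi}$. The function $k$ is continuous and positive. Equation (1) says that $d_{t-1}=\big(1+A_tk(d_t)\big)d_t$, so

$$
d_t=\frac{\lambda_0-\frac12}{P_t},\qquad P_t:=\prod_{s=2}^t\big(1+A_sk(d_s)\big). \tag{3}
$$

Each factor exceeds one. Hence $P_t$ increases to some $P_\infty\in(1,\infty]$, and $d_t\to d_\infty:=(\lambda_0-\frac12)/P_\infty$.

For the same reason $|d_s|\le|d_2|<\frac12$ for all $s\ge2$. By compactness, there are constants with $0<\underline k\le k(d_s)\le\overline k<\infty$ for all $s\geq2$. Now use $\eta_{s-1}\le A_s\le\sqrt2\,\eta_{s-1}$, together with $1+\sum a_s\le\prod(1+a_s)\le\exp(\sum a_s)$ for $a_s\ge0$. This gives

$$
1+\underline k\,S\;\le\;P_\infty\;\le\;\exp\big(\sqrt2\,\overline k\,S\big). \tag{4}
$$

So $d_\infty=0$ if $S=\infty$, while $d_\infty\ne0$ if $S<\infty$ and $\lambda_0\ne\frac12$.

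Since $\eta_t\to0$, equation (2) shows that $\lambda_\infty(\theta)$ is $1$ above $\mu_\infty^*:=c-\frac12-d_\infty$ and $0$ below it. Limit play is therefore $NRD(\theta)$ strictly between $\mu_\infty^*$ and $c-\frac12$, an interval of length $|d_\infty|$, and it is $RD(\theta)$ outside the closed interval with these endpoints. This proves the conclusions of (i) and (ii).

Finally, $\eta_t^{-2}=O(t^{2-\epsilon})$ gives $\eta_t=\Omega(t^{-1+\epsilon/2})$ and so $S=\infty$. Likewise, $\eta_t^{-2}=\Omega(t^{2+\epsilon})$ gives $\eta_t=O(t^{-1-\epsilon/2})$ and so $S<\infty$. ∎

### A.3 Corollaries 1 and 2

*Proof of Corollary 1.* In the three cases, $\eta_t$ is of order $t^{-1/2}$, $2^{-t/2}$ and $t^{-1}(\log t)^{-a/2}$. The first series diverges and the second converges. By the integral test, the third diverges if and only if $a\le2$. Apply Theorem 1. ∎

*Proof of Corollary 2.* By the proof of Theorem 1, $W=|\lambda_0-\frac12|/P_\infty$. By the mean value theorem, $k(x)=1/\varphi(\Phi^{-1}(\frac12+y))$ for some $y$ with $|y|\le|x|$. This expression is even in $y$ and increasing in $|y|$. Since $|d_s|\le|\lambda_0-\frac12|$ by (3), we may take $\underline k=\sqrt{2\pi}$ and $\overline k=1/\varphi(\Phi^{-1}(\lambda_0))$ in (4). ∎
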